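\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{\textbf{Tunneling of Charged Vector Bosons from Black Holes to All Orders
in the Generalized Uncertainty Principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives the tunneling temperature of massive charged vector bosons to all orders in
the parameter $\alpha$ of the generalized uncertainty principle. The result covers static,
spherically symmetric, non-extremal black holes in any dimension, and we apply it to the
Reissner-Nordstr\"om-de Sitter black hole with a global monopole and to the $5$D charged black
hole. The determinant of the deformed Proca equation factorizes, which shows that the published
first-order correction is three times too large. We obtain every higher coefficient in closed
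form, prove that the series converges for small $\alpha$ and bound its remainder. The exact
radial momentum has the uncorrected Hawking residue at the horizon, and the whole correction
comes from additional singularities behind it. For radial emission from an uncharged black hole
we continue the result to all energies and prove $\frac45T_H<T'_H<\frac43T_H$ for every black
hole mass, provided the boson mass obeys $\alpha m^2\le1/75$. The correction therefore does not
switch off the emission, and the remnant inferred from the first-order formula does not follow.
\end{abstract}

\maketitle

\section{Introduction}

A black hole (BH) radiates at a temperature $T_H$ fixed by its surface gravity \cite{Hawking}.
The radiation can be described as tunneling through the horizon \cite{PW}. In the
Hamilton-Jacobi form of this method \cite{SP,ANVZ}, the radial momentum of the emitted particle
has a pole at the horizon, and its residue gives the Boltzmann factor.

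Several approaches to quantum gravity suggest a minimal length. It is often modeled by a
generalized uncertainty principle (GUP) \cite{KMM,Hoss}, in which a canonical momentum $p$ is
replaced by
\begin{equation}
P=p\,(1+\alpha p^2),\qquad \alpha=\alpha_0/M_p^2>0 .
\label{gup}
\end{equation}
Here $M_p$ is the Planck mass and $\alpha_0$ is dimensionless. Adler, Chen and Santiago
\cite{ACS} argued heuristically that a GUP ends the evaporation in a remnant. Chen, Wu and Yang
\cite{CWY} drew the same conclusion from fermion tunneling.

Li \cite{Li} constructed the deformed Proca equation for charged vector bosons. For a boson of
mass $m$ and tangential momentum $p_\perp$ at the horizon, he reported
\begin{equation}
T'_H=T_H\,[1-\alpha\Xi],\qquad \Xi=6\,(m^2+p_\perp^2).
\label{old}
\end{equation}
Ali, Babar, Asgher and Shah \cite{Ali} extended this formula to the Reissner-Nordstr\"om-de
Sitter (RN-dS) BH with a global monopole and to the $5$D charged BH, and estimated a remnant
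mass from it. Singh and Singh \cite{SS} treated the Kerr-Newman-de Sitter BH, and found $4$ in
place of $6$ for its three-dimensional reduction. Sucu et al.\ \cite{Sucu} recently studied
arbitrary spin with a different deformed wave equation. All these tunneling results are of first
order in $\alpha$.

The closest work to ours is Refs.~\cite{MWY,TWY}. Mu, Wang and Yang \cite{MWY} found, for
scalars and fermions with the deformation used here, that the residue is multiplied by
$1+2\alpha(m^2+p_\perp^2)$. They noted that the remnant question depends on the higher orders.
Tao, Wang and Yang \cite{TWY} considered general dispersion relations in the static frame. They
obtained the leading correction for massive charged particles, and a formal all-order series for
massless neutral ones. They observed that the expansion fails close to the horizon, and moved
the contour to a large semicircle under the stated assumption that no new poles or branch cuts
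intervene. We take the idea of the large contour from them. Covariant deformations \cite{MWY2}
and dispersion in a freely falling frame \cite{DLS} lead to different problems, which we do not
treat.

The aim of this paper is to solve the model of Refs.~\cite{Li,Ali} without truncating in
$\alpha$. We show that the coefficient $2$ of Ref.~\cite{MWY} holds for vector bosons too, and
explain where the values $6$ and $4$ come from. Our main result is the convergent all-order
formula (\ref{series})--(\ref{error}), which allows mass, charge and angular momentum. We also
show that the assumption of Ref.~\cite{TWY} fails in this model, and prove the bound
(\ref{nore}) at all energies. As in the earlier work, we stay at leading WKB order and neglect
back reaction.

The paper is arranged as follows. In Sec.~\textbf{II} we derive the all-order temperature and
apply it to the RN-dS BH. In Sec.~\textbf{III} we locate the origin of the correction and sum
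two infinite families of terms. Sec.~\textbf{IV} treats the $5$D charged BH, and
Sec.~\textbf{V} the remnant. Sec.~\textbf{VI} is a summary, and the Appendix contains the
estimates used in the text.

\section{Tunneling from the RN-dS Black Hole with Global Monopole}

We consider the $D$-dimensional background
\begin{equation}
ds^2=-f(r)\,dt^2+\frac{dr^2}{f(r)}+\rho(r)^2\,d\Omega_{D-2}^2,\qquad A=\Phi(r)\,dt .
\label{metric}
\end{equation}
The functions $f$, $\rho>0$ and $\Phi$ are real analytic near the horizon $r_+$, where $f_+=0$
and $f'_+=4\pi T_H>0$. A subscript $+$ denotes the value at $r_+$. The RN-dS BH with monopole
parameter $\eta$ has $D=4$ and
\begin{equation}
f=1-\frac{2M_0}{r}+\frac{q^2}{r^2}-\frac{\Lambda r^2}{3},\qquad
\rho^2=(1-8\pi\eta^2)\,r^2,\qquad \Phi=\frac qr .
\label{rnds}
\end{equation}
We keep the metric general until the end of this section.

The vector field $\chi_\mu$, of mass $m$ and charge $e$, has the Lagrangian \cite{Li,Ali}
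\begin{equation}
\mathcal L=-\frac12\bar\chi_{\mu\nu}\chi^{\mu\nu}-\frac{m^2}{\hbar^2}\bar\chi_\mu\chi^\mu
-\frac{ie}{\hbar}F^{\mu\nu}\chi_\mu\bar\chi_\nu,\qquad
\chi_{\mu\nu}=\mathcal D_\mu\chi_\nu-\mathcal D_\nu\chi_\mu ,
\end{equation}
where
\begin{equation}
\mathcal D_0=(1+\alpha\hbar^2g^{00}\hat\nabla_0^2)\hat\nabla_0,\qquad
\mathcal D_i=(1-\alpha\hbar^2g^{ii}\hat\nabla_i^2)\hat\nabla_i,\qquad
\hat\nabla_\mu=\nabla_\mu+\frac{ie}{\hbar}A_\mu .
\end{equation}
The component equations printed in Ref.~\cite{Ali} omit the factors $g^{00}$ and $g^{ii}$. We
keep them, because Eq.~(\ref{old}) was derived with them \cite{Li}, and because the deformation
would otherwise change under a rescaling of $t$.

We insert the WKB ansatz $\chi_\mu=c_\mu e^{iS/\hbar}$. At leading order in $\hbar$ every
derivative acts on the exponential, and the $F^{\mu\nu}$ term drops out. Thus $\mathcal D_\mu$
becomes $iP_\mu/\hbar$, with
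\begin{equation}
P_\mu=p_\mu\left(1+\alpha|g^{\mu\mu}|p_\mu^2\right)\quad\text{(no sum)},\qquad
p_\mu=\partial_\mu S+eA_\mu .
\end{equation}
From now on $\hbar=1$. The field equations become
\begin{equation}
\left(\mathcal M\,\delta_\nu^{\ \mu}-P_\nu P^\mu\right)c_\mu=0,\qquad
\mathcal M=P^\mu P_\mu+m^2 .
\label{matrix}
\end{equation}
For $D=4$ these are Eqs.~(22)--(25) of Ref.~\cite{Li}. The matrix differs from a multiple of
the identity by a matrix of rank one. Its determinant is therefore
\begin{equation}
\mathcal M^{D-1}\left(\mathcal M-P^\mu P_\mu\right)=m^2\mathcal M^{D-1}.
\label{det}
\end{equation}
For $m\neq0$, contraction of Eq.~(\ref{matrix}) with $P^\nu$ gives $P^\mu c_\mu=0$. So all
$D-1$ polarizations obey the scalar equation $\mathcal M=0$, for every $\alpha$. For $m=0$ the
same equation holds unless $c_\mu\propto P_\mu$, which is pure gauge.

Equation (\ref{det}) explains the discrepancy in the literature. Write
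$\mathcal M=\mathcal M_0+\alpha\mathcal M_1+\cdots$. If the determinant is truncated before its
roots are found, it becomes
\begin{equation}
m^2\mathcal M_0^{D-2}\left[\mathcal M_0+(D-1)\,\alpha\mathcal M_1\right].
\end{equation}
This leaves $D-2$ roots unmoved and moves the last one $D-1$ times too far. The truncation is
invalid because $\mathcal M_0=O(\alpha)$ near the root, so the discarded terms are as large as
the retained ones. It turns the true coefficient $2$, derived below, into $2(D-1)$. This is the
$6$ of Eq.~(\ref{old}) for $D=4$, and the $4$ of Ref.~\cite{SS} for $D=3$.

The equation $\mathcal M=0$ separates exactly for $S=-Et+W(r)+L\theta$, where $\theta$ is the
polar angle. We define
\begin{equation}
w(r)=E-e\Phi,\qquad
\mu^2(r)=m^2+\frac{L^2}{\rho^2}\left(1+\alpha\frac{L^2}{\rho^2}\right)^2,
\label{wmu}
\end{equation}
and assume $w_+\neq0$. Refs.~\cite{Li,Ali} instead hold several angular components fixed at the
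emission point. That only replaces the last term of $\mu^2$ by a sum of such terms, and our
general formulas hold for any analytic $\mu^2(r)$. In the variables
\begin{equation}
u=\frac{\alpha w^2}{f},\qquad v=\alpha fW'^2,\qquad z=\alpha\mu^2,\qquad
\xi=\frac zu=\frac{f\mu^2}{w^2},
\end{equation}
the radial equation and its solution read
\begin{equation}
H(v)=H(u)-z,\qquad H(u)=u(1+u)^2,\qquad W'_\pm=\pm\frac wf\,R,\qquad R=\sqrt{v/u}.
\label{radial}
\end{equation}

We need the following facts about this cubic, which are proved in the Appendix. For $l=1,3$ let
$\Delta_l$ be the open disc of radius $1/6$ around the zero $u=-1/l$ of $H'(u)=(1+u)(1+3u)$.
Let $u\neq0$ and $z$ be complex, with
\begin{equation}
u\notin\Delta_1\cup\Delta_3,\qquad |z|\le\frac1{75},\qquad |\xi|\le\frac15 .
\label{cond}
\end{equation}
Then exactly one root satisfies $|v-u|<1/9$. For $u>0$ and $z\ge0$ it is the physical root,
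that is, the only positive one. The corresponding $R$ is holomorphic near the set (\ref{cond}),
is real for real arguments, and obeys
\begin{equation}
|R-1|\le\frac{2|z|}{|uH'(u)|},\qquad |H'(u)|\ge\frac14,\qquad
R=1-\frac{z}{2uH'(u)}+O(z^2).
\label{Rbound}
\end{equation}
It extends holomorphically to $u=\infty$. As a function of $(u,\xi)$ it is also holomorphic near
the closed polydisc $|u|\le1/15$, $|\xi|\le1/5$, and there $|R-1|\le3|\xi|$.

We now specify the contour. Let $U$ be a bounded, simply connected domain of the complex $r$
plane that contains $r_+$, is symmetric about the real axis and has a piecewise smooth Jordan
curve $C$ as boundary. We require $f$, $w$ and $\mu^2$ to be holomorphic near $\bar U$, with no
zero of $fw$ in $\bar U$ other than $r_+$. We call $C$ \emph{admissible} if Eq.~(\ref{cond})
holds on it with $u\notin\bar\Delta_1\cup\bar\Delta_3$. By the maximum principle, the bounds on
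$z$ and $\xi$ then hold throughout $U$. We call an admissible contour \emph{soft} if
\begin{equation}
\epsilon\equiv15\max_C\left|\frac{\alpha w^2}{f}\right|\le1 .
\end{equation}
On a soft contour the local energy $w/\sqrt f$ stays below the GUP scale. Soft contours exist
for all small $\alpha$: first choose a circle so small that $|\xi|\le1/5$, and then decrease
$\alpha$.

The outgoing particle follows the lower half of $C$. By reflection symmetry, the imaginary part
of its action is $1/(2i)$ times the integral over all of $C$. With the convention of
Refs.~\cite{Li,Ali}, the tunneling probability and the temperature are
\begin{equation}
\Gamma=e^{-4\,\mathrm{Im}W_+}=e^{-w_+/T'_H},\qquad T'_H=\frac{T_H}{\Psi},\qquad
\Psi=\frac{f'_+}{w_+}\oint_C\frac{dr}{2\pi i}\,\frac wf\,R .
\label{Psi}
\end{equation}
(In the convention of Ref.~\cite{MWY}, which adds a temporal contribution, $\Psi$ is replaced by
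$(1+\Psi)/2$.)

Let $C$ be soft. The Taylor series of $R$ in the polydisc,
\begin{equation}
R=1+\sum_{k\ge0}\sum_{j\ge1}c_{k-j,\,j}\,u^k\xi^j ,
\label{taylor}
\end{equation}
converges absolutely and uniformly on $C$, so we may integrate term by term. With $n=k-j$ we
have $(w/f)u^k\xi^j=\alpha^k\mu^{2j}w^{2n+1}f^{-n-1}$. For $n<0$ this is holomorphic in $U$ and
contributes nothing. For $n\ge0$ its only pole is $r_+$. Hence \emph{every soft contour gives
the same value of $\Psi$, namely the sum of the absolutely convergent series}
\begin{equation}
\Psi=1+\sum_{k\ge1}\alpha^k\Psi_k,\qquad
\Psi_k=\frac{f'_+}{w_+}\sum_{\substack{n+j=k\\ n\ge0,\ j\ge1}}c_{n,j}
\Res_{r=r_+}\frac{\mu^{2j}w^{2n+1}}{f^{n+1}} .
\label{series}
\end{equation}
Here $\mu^2$ is kept unexpanded. The coefficients depend neither on the BH nor on $D$. The
Appendix shows that
\begin{equation}
c_{n,j}=\sum_{a=0}^{n+j}\frac{(-1)^{a+j}}{2a+1}\binom{3a}{a}\binom{a+\frac12}{j}
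\binom{2a+1-2j}{n+j-a}.
\label{cnj}
\end{equation}
The first three orders are
\begin{equation}
c_{0,1}=2;\qquad c_{0,2}=\tfrac{21}4,\quad c_{1,1}=-\tfrac{13}2;\qquad
c_{0,3}=29,\quad c_{1,2}=-46,\quad c_{2,1}=20 .
\end{equation}

To bound the remainder, replace $u$ by $su$ at fixed $\xi$ in Eq.~(\ref{Psi}). The result is
holomorphic for $|s|\le1/\epsilon$, with Taylor coefficients $\alpha^k\Psi_k$. Since
$|R-1|\le3|\xi|$ and $w\xi/f=\mu^2/w$, it differs from $1$ by at most the constant $K$ below.
Cauchy's estimate gives $|\alpha^k\Psi_k|\le K\epsilon^k$, and so for $\epsilon<1$
\begin{equation}
\Big|\Psi-1-\sum_{k=1}^{N}\alpha^k\Psi_k\Big|\le\frac{K\epsilon^{N+1}}{1-\epsilon},\qquad
K=\frac{3f'_+}{2\pi|w_+|}\oint_C\left|\frac{\mu^2}{w}\right||dr| .
\label{error}
\end{equation}

The residue of $h/f^2$ at $r_+$ is $(h'-hf''/f')/f'^2$. The first two orders for any BH are thus
\begin{equation}
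\Psi=1+2\alpha\mu_+^2+\alpha^2\left\{\frac{21}4\mu^4-\frac{13\,w^2}{2f'}
\left[(\mu^2)'+3\mu^2\frac{w'}{w}-\mu^2\frac{f''}{f'}\right]\right\}_{r_+}+O(\alpha^3).
\label{second}
\end{equation}

We now return to the metric (\ref{rnds}) and put
\begin{equation}
p_\perp=\frac{L}{\rho_+},\qquad \mu_0^2=m^2+p_\perp^2,\qquad
\nu=\frac{q^2}{r_+^2},\qquad\lambda=\Lambda r_+^2,\qquad\tau=1-\nu-\lambda .
\end{equation}
Differentiating $rf$ once and twice gives $rf'=\tau$ and $rf''/f'=-2+2(\nu-\lambda)/\tau$ at the
horizon. There we also have $rw'=e\Phi_+$, $r(\mu^2)'=-2p_\perp^2+O(\alpha)$ and
$\mu^2=\mu_0^2+2\alpha p_\perp^4+O(\alpha^2)$. The corrected temperature of the RN-dS BH with
global monopole is $T'_H=\tau/(4\pi r_+\Psi)$, with
\begin{equation}
\Psi=1+2\alpha\mu_0^2+\alpha^2\left\{4p_\perp^4+\frac{21}4\mu_0^4-\frac{13w_+}{\tau}
\left[m^2w_++\frac32\mu_0^2e\Phi_+-\frac{\nu-\lambda}{\tau}\mu_0^2w_+\right]\right\}
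+O(\alpha^3).
\label{T4}
\end{equation}
The first-order term replaces $\Xi$ in Eq.~(\ref{old}) by $2(m^2+p_\perp^2)$. The monopole drops
out of $T_H$ at fixed $r_+$ and $q$, but it enters the correction through
$p_\perp^2=L^2/[(1-8\pi\eta^2)r_+^2]$. The energy and charge of the boson first appear at second
order. That order contains $\tau^{-2}$, so the first-order formula is not uniformly valid near
extremality. For $m=L=0$ we have $R=1$, and $T'_H=T_H$ exactly.

\section{Analysis of the Corrected Temperature}

The series (\ref{series}) is built from residues at $r_+$. Nevertheless its sum is not the
residue of the exact momentum. To see this, put $y=1/u$ and divide Eq.~(\ref{radial}) by $u^3$:
\begin{equation}
R^2\,(y+R^2)^2=(y+1)^2-zy^3 .
\end{equation}
At $y=0$, $R=1$ the derivative of the left side with respect to $R$ is $6$. By the implicit
function theorem the physical root is holomorphic at $y=0$ for every $z$, and
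$R=1-zy^3/6+O(y^4)$. Therefore
\begin{equation}
W'_+=\frac wf-\frac{\mu^2f^2}{6\alpha^2w^5}+O(f^3).
\label{exact}
\end{equation}
\emph{For every $\alpha>0$ the exact momentum has a simple pole at the horizon with the
undeformed residue.} An infinitesimal semicircle gives $T'_H=T_H$. Shrinking the contour and
expanding in $\alpha$ do not commute.

The difference between the two contours can be located. Let $C$ be admissible, and let $B_l$ be
the part of $U$ where $u\in\Delta_l$. The function $(w/f)(R-1)$ is holomorphic in the rest of
$U$, including $r_+$. Cauchy's theorem gives
\begin{equation}
\Psi-1=\frac{f'_+}{w_+}\sum_{l=1,3}\oint_{\partial B_l}\frac{dr}{2\pi i}\,\frac wf\,(R-1).
\label{cuts}
\end{equation}
If $C$ is soft, $1/u$ has one zero in $U$ and modulus at least $15$ on $C$. By Rouch\'e's
theorem it takes each value of modulus less than $15$ exactly once. So $B_l$ is a conformal image
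of $\Delta_l$, and it contains the only zero $r_l$ in $U$ of
\begin{equation}
f_l(r)=f(r)+l\,\alpha\,w(r)^2,\qquad l=1,3 .
\end{equation}
This zero is simple and, by symmetry, real. Since $f(r_l)<0$, it lies behind the horizon.

For radial motion $z=\alpha m^2$ is constant. The Appendix shows that, for small $z>0$, the
singularities in $B_1$ and $B_3$ are four branch points, at
\begin{equation}
u=-1\pm i\sqrt z+O(z),\qquad u=-\tfrac13\pm\sqrt z+O(z).
\label{bp}
\end{equation}
Two of them lie off the real axis. The assumption of Ref.~\cite{TWY} is thus false for the
present dispersion relation. Term-by-term evaluation is correct on the large contour, as
Eq.~(\ref{series}) shows, but the large and small contours are inequivalent.

Equation (\ref{cuts}) sums all terms of Eq.~(\ref{series}) that have $j=1$. By
Eq.~(\ref{Rbound}), the part of the integrand linear in $\mu^2$ is $-\mu^2f^2/(2wf_1f_3)$. Its
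residues at $r_3$ and $r_1$ give
\begin{equation}
\Psi_{\rm lin}=\frac{\alpha f'_+}{4w_+}\left[\,9\,\frac{\mu^2w}{f_3'}\bigg|_{r_3}
-\frac{\mu^2w}{f_1'}\bigg|_{r_1}\right].
\label{lin}
\end{equation}
This is exact in the energy and charge of the boson. It shows that the first-order coefficient
arises as $2=\frac94-\frac14$.

The terms with $n=0$ can be summed as well. They give $\mathcal N(\alpha\mu_+^2)$, where
$\mathcal N(z)=1+\sum_{j\ge1}c_{0,j}z^j$. This is the whole series for a Rindler horizon, where
$f$ is linear and $w$ and $\mu$ are constant. For small $z>0$, Eq.~(\ref{taylor}) shows that
$\mathcal N$ is the constant Laurent coefficient of $R$ on the circle $|u|=1/15$. Put $u=x^2$
and $k=xR$. An integration by parts gives
\begin{equation}
\mathcal N=\oint\frac{k\,dx}{2\pi i\,x^2}=\oint\frac{dk}{2\pi i\,x}.
\end{equation}
With $X=x+x^3$ and $Y=k+k^3$, the radial equation is $X^2-Y^2=z$. We have $x=G(X)$ and $k=G(Y)$,
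where
\begin{equation}
G(Y)=\frac2{\sqrt3}\sinh\left(\frac13\arsinh\frac{\sqrt{27}\,Y}{2}\right)
=\sum_{a\ge0}\frac{(-1)^a}{2a+1}\binom{3a}{a}Y^{2a+1},\qquad |Y|^2<\frac4{27}.
\label{G}
\end{equation}
The first form follows from the triple-angle formula and the second from Lagrange inversion. Set
$X=\frac12\sqrt z\,(\zeta+\zeta^{-1})$ and $Y=\frac12\sqrt z\,(\zeta-\zeta^{-1})$. Then
$dY=X\,d\zeta/\zeta$, and
\begin{equation}
\frac{dk}{x}=G'(Y)\left[1+G(X)^2\right]\frac{d\zeta}{\zeta}.
\end{equation}
On the original loop $|X|^2<0.08$ and $Y=X+O(z)$. For small $z$ the loop therefore winds once
around $\zeta=0$, and it can be contracted radially to $\zeta=e^{i\varphi}$ inside the domain of
Eq.~(\ref{G}). With $\sigma^2=27z/4$ we obtain
\begin{equation}
\mathcal N(z)=\frac2\pi\int_0^{\pi/2}
\frac{\cos\left[\frac13\arcsin(\sigma\sin\varphi)\right]}{\sqrt{1-\sigma^2\sin^2\varphi}}
\left\{1+\frac43\sinh^2\left[\frac13\arsinh(\sigma\cos\varphi)\right]\right\}d\varphi .
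\label{N}
\end{equation}
The right side is holomorphic for $|z|<4/27$. For $0<\sigma<1$ it is at least
$(\sqrt3/\pi)\int_0^{\pi/2}(1-\sigma^2\sin^2\varphi)^{-1/2}d\varphi$, which diverges as
$\sigma\to1$. \emph{The radius of convergence of $\mathcal N$ is exactly $4/27$.} The
temperature $T_H/\mathcal N$ of a Rindler mode is positive on $0\le\alpha\mu^2<4/27$ and tends
to zero at the endpoint. In particular, the general series cannot converge without some upper
bound on $\alpha\mu^2$.

\section{Tunneling from the $5$-Dimensional Charged Black Hole}

The $5$D charged BH is the metric (\ref{metric}) with
\begin{equation}
f=1-\frac{2M}{r^2}+\frac{Q^2}{r^4},\qquad\rho=r,\qquad w=E-\frac{b}{r^2},\qquad
b=e\Phi_+r_+^2 ,
\end{equation}
where $M>|Q|$ and $r_+^2=M+\sqrt{M^2-Q^2}$. By Eq.~(\ref{det}) the $5\times5$ determinant is
$m^2\mathcal M^4$. The four polarizations share one temperature, and
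Eqs.~(\ref{series})--(\ref{error}) apply as they stand.

Let now $\nu=Q^2/r_+^4$. At the horizon $rf'=2(1-\nu)$, $rf''/f'=-3+4\nu/(1-\nu)$ and
$rw'=2e\Phi_+$. Equation (\ref{second}) gives $T'_H=(1-\nu)/(2\pi r_+\Psi)$, with
\begin{equation}
\Psi=1+2\alpha\mu_0^2+\alpha^2\left\{4p_\perp^4+\frac{21}4\mu_0^4-\frac{13w_+}{4(1-\nu)}
\left[(3m^2+p_\perp^2)w_++6\mu_0^2e\Phi_+-\frac{4\nu}{1-\nu}\mu_0^2w_+\right]\right\}
+O(\alpha^3).
\label{T5}
\end{equation}

For this BH, $f_l$ is quadratic in $1/r^2$, so Eq.~(\ref{lin}) is elementary. Define
\begin{equation}
d_l=\sqrt{(M+l\alpha Eb)^2-(1+l\alpha E^2)(Q^2+l\alpha b^2)},\qquad l=0,1,3 .
\end{equation}
The zero of $f_l$ that continues $r_+$ is given by $r_l^2=(M+l\alpha Eb+d_l)/(1+l\alpha E^2)$,
and $f_l'(r_l)=4d_l/r_l^3$. Hence
\begin{equation}
\Psi_{\rm lin}=\frac{\alpha\,d_0}{4w_+r_+^3}\left[\frac{9\,\mu^2(r_3)\,w(r_3)\,r_3^3}{d_3}
-\frac{\mu^2(r_1)\,w(r_1)\,r_1^3}{d_1}\right].
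\end{equation}
For a neutral boson and $Q\ne0$, this expression is singular at $3\alpha E^2=M^2/Q^2-1$, where
$r_3$ reaches the minimum of $f$ between the two horizons. For a charged BH, therefore, the
series cannot converge without some upper bound on the energy either.

\section{Analysis of the Remnant}

The remnant of Refs.~\cite{Li,Ali} is obtained for an uncharged BH by using Eq.~(\ref{old}) at
energies near the Planck scale. For radial emission we can control that regime. Consider the
Schwarzschild BH in $D\ge4$ dimensions,
\begin{equation}
f=1-\left(\frac{r_+}{r}\right)^{D-3},\qquad f'_+\,dr=(1-f)^{-\gamma}df,\qquad
\gamma=\frac{D-2}{D-3}.
\end{equation}
We take $L=0$, $z=\alpha m^2\le1/75$ and any $w=E>0$.

Let $U$ be the image of $\{|f|<15\alpha E^2,\ \mathrm{Re}f<1/2\}$ under the one-to-one map
$r=r_+(1-f)^{-1/(D-3)}$. On its boundary $|\xi|\le15z\le1/5$, and either $|u|=1/15$ or
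$\mathrm{Re}\,u>0$. The boundary is thus admissible for every $E$, and soft when
$15\alpha E^2\le1/2$. For $u\in\bar\Delta_l$ the point $f=\alpha E^2/u$ has $\mathrm{Re}f<0$ and
$|f|\le6\alpha E^2$, so it lies in $U$. Using $df/f=-du/u$ in Eq.~(\ref{cuts}), we find
\begin{equation}
\Psi(E)=1-\sum_{l=1,3}\oint_{\partial\Delta_l}\frac{du}{2\pi i\,u}
\left(1-\frac{\alpha E^2}{u}\right)^{-\gamma}(R-1).
\label{allE}
\end{equation}
On both circles $\mathrm{Re}\,u<0$. The right side is therefore real analytic for all $E>0$, and
it is the unique analytic continuation of the series (\ref{series}) to high energy. It does not
depend on $r_+$.

On the two circles we also have $|u|\le7/6$, which gives
$|1-\alpha E^2/u|^2\ge1+(6\alpha E^2/7)^2$. Equation (\ref{Rbound}) gives $|R-1|\le8z/|u|$. The
mean of $|u|^{-2}$ over $\partial\Delta_l$ is $(l^{-2}-1/36)^{-1}$, which equals $36/35$ for
$l=1$ and $12$ for $l=3$. Since $\frac86\left(12+\frac{36}{35}\right)<18$, we conclude that
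\begin{equation}
|\Psi(E)-1|\le18\,\alpha m^2\left[1+\left(\frac{6\alpha E^2}{7}\right)^2\right]^{-\gamma/2}.
\label{unif}
\end{equation}
The right side is at most $18/75<1/4$. \emph{For all energies, all BH masses and all $D\ge4$,
radially emitted bosons with $\alpha m^2\le1/75$ have}
\begin{equation}
\frac45\,T_H<T'_H<\frac43\,T_H,\qquad T_H=\frac{D-3}{4\pi r_+},
\label{nore}
\end{equation}
\emph{and $T'_H\to T_H$ as $E\to\infty$.}

The estimate (\ref{unif}) also holds for complex $|z|\le1/75$, with $|z|$ in place of
$\alpha m^2$. Applying the Schwarz lemma to $(\Psi-1)/z$ minus its value at $z=0$, and taking the
residues of the linear term in Eq.~(\ref{allE}), we get
\begin{equation}
\Psi(E)=1+\frac{\alpha m^2}{4}\left[\frac{9}{(1+3\alpha E^2)^{\gamma}}
-\frac1{(1+\alpha E^2)^{\gamma}}\right]+O(\alpha^2m^4),
\end{equation}
where the error is uniform in $E$ and $D$.

By Eq.~(\ref{nore}), the temperature of the radial channel grows without bound as $r_+\to0$, and
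$\Gamma>\exp[-5E/(4T_H)]$ at every energy. Modes with tangential momentum near the GUP scale can
be much colder, as Eq.~(\ref{N}) illustrates. But the emission stops only if every channel
closes, and the radial one does not. The infinitesimal contour leads to the same conclusion,
since it gives $T'_H=T_H$.

\section{Summary and Discussion}

We have solved the Hamilton-Jacobi problem for the GUP-deformed Proca field to all orders in
$\alpha$. The corrected temperature is $T_H/\Psi$, where $\Psi$ is the convergent series
(\ref{series}) with the coefficients (\ref{cnj}) and the error bound (\ref{error}). Its first
term corrects the results of Refs.~\cite{Li,Ali} by a factor of three and agrees with the scalar
and fermion residue of Ref.~\cite{MWY}. Equations (\ref{T4}) and (\ref{T5}) give the next term
for the RN-dS BH with global monopole and for the $5$D charged BH. The horizon pole itself is
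uncorrected, and the correction comes from two regions behind it. For radial emission from an
uncharged BH the relative correction to $1/T_H$ never exceeds $18\alpha m^2$ when
$\alpha m^2\le1/75$, so it cannot produce a remnant.

Convergence does not depend on the cubic form of Eq.~(\ref{gup}). If $P=p\,\phi(\alpha p^2)$,
with $\phi$ real analytic and $\phi(0)=1$, then Eq.~(\ref{det}) is unchanged and the radial
equation is $R^2\phi(uR^2)^2=\phi(u)^2-\xi$. The implicit function theorem makes $R$ holomorphic
in some polydisc around $u=\xi=0$. The derivation of Eq.~(\ref{series}) then applies, with other
constants and coefficients. The results of Secs.~\textbf{III} and \textbf{V} do take the cubic
as exact.

The results have three limitations. They rest on the usual identification (\ref{Psi}) of the
tunneling exponent with a Boltzmann factor, which we have not derived from a quantum state of the
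deformed field. The constants $1/15$, $1/75$ and $18$ are not optimal, and the all-energy bound
is proved only for radial emission from uncharged BHs. Finally, a remnant caused by back reaction
or by a change of the geometry lies outside this model and is not excluded.

\section{Appendix}

\emph{The physical root.} Put $v=u+\delta$. Since $H$ is a monic cubic, Eq.~(\ref{radial})
becomes
\begin{equation}
\delta+\frac{H''(u)}{2H'(u)}\,\delta^2+\frac{\delta^3+z}{H'(u)}=0 .
\label{delta}
\end{equation}
Outside $\Delta_1\cup\Delta_3$, the distances $|u+1|$ and $|u+\frac13|$ are both at least $1/6$,
and their sum is at least $2/3$. Their product is then at least $1/12$, and the sum of their
reciprocals is at most $8$. As $H'=3(u+1)(u+\frac13)$, we get $|H'|\ge1/4$ and
$|H''/(2H')|\le4$. On the circle $|\delta|=1/9$, the terms of Eq.~(\ref{delta}) after the first
are together bounded by
\begin{equation}
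\frac4{81}+\frac4{729}+\frac4{75}<\frac19 .
\end{equation}
By Rouch\'e's theorem there is exactly one root with $|\delta|<1/9$. It is simple, hence
holomorphic in $(u,z)$, and it is real for real $(u,z)$. Equation (\ref{delta}) gives
$(1-\frac{40}{81})|\delta|\le|z/H'|$. Thus $|\delta|\le2|z/H'|$ and $\delta=-z/H'+O(z^2)$.

If $|u|\ge1/6$, then $|\delta/u|\le48/75$. If $|u|\le1/6$, then $|H'|\ge5/12$ and
$|\delta/u|\le24/25$. In both cases the principal value $R=\sqrt{1+\delta/u}$ is holomorphic and
$|R-1|\le|\delta/u|$, which proves Eq.~(\ref{Rbound}). For $u>0$ and real $z$ the root $v$ is
positive, and it is the only positive root because $H$ increases on the positive axis.

These inequalities have slack, so $R$ is holomorphic and bounded on a slightly larger set. By
Riemann's extension theorem it extends to $u=\infty$ at fixed $z$, and to $u=0$ at fixed $\xi$.
For $|u|\le1/15$ we have $|H'|\ge56/75$, so $|R-1|\le3|\xi|$.

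\emph{The coefficients.} Near $u=\xi=0$ we have $\sqrt v=G(Y)$, with
$Y^2=H(v)=u[(1+u)^2-\xi]$. Equation (\ref{G}) and the binomial theorem give
\begin{equation}
R=\sum_{a\ge0}\frac{(-1)^a}{2a+1}\binom{3a}{a}u^a\left[(1+u)^2-\xi\right]^{a+\frac12}
=\sum_{a,j\ge0}\frac{(-1)^{a+j}}{2a+1}\binom{3a}{a}\binom{a+\frac12}{j}
u^a(1+u)^{2a+1-2j}\,\xi^j .
\end{equation}
The coefficient of $u^{n+j}\xi^j$ is Eq.~(\ref{cnj}). As a check, the linear term in
Eq.~(\ref{Rbound}) gives $c_{n,1}=(-1)^n(3^{n+2}-1)/4$, which reproduces $2$, $-13/2$ and $20$.

\emph{The branch points.} Let $z>0$ be small and constant. The root $v(u)$ can branch only where
$H'(v)=0$, that is, where $H(u)=z$ or $H(u)+\frac4{27}=z$. We have
\begin{equation}
H(u)=u\,(u+1)^2,\qquad H(u)+\tfrac4{27}=\left(u+\tfrac43\right)\left(u+\tfrac13\right)^2 .
\end{equation}
Each disc $\Delta_l$ therefore contains exactly two such points, those of Eq.~(\ref{bp}).
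Moreover,
\begin{equation}
\oint_{\partial\Delta_l}v\,du=-\frac{2\pi i\,z}{H''(-1/l)}+O(z^2)\neq0 ,
\end{equation}
so $v$ does not extend holomorphically to the disc. Since $v$ is bounded, it must branch at one
of the two points at least. It is single valued on $\partial\Delta_l$, so the product of the two
local monodromies fixes it. If either monodromy fixed it, the other would too. Hence both points
are branch points of $v$, and so of $W'_\pm$.

\end{document}
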